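\documentclass[journal,twocolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\allowdisplaybreaks[1]

\begin{document}

\title{Two-Sided Tur\'an Systems and\\ a Problem of Mubayi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ and $T$ be disjoint sets of sizes $i$ and $r-1$, and let $B_i^{(r)}$ be the hypergraph whose edges are the $r$-subsets of $S\cup T$ that contain $S$ or $T$. Write its Tur\'an density as $1-q(r,i)$. Mubayi asked for the growth rate of $q(r,i)$, and in particular whether $q(r,r-1)=\Theta(\ln r/r)$. The best known lower bound in this case has order $1/r$.

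We answer the latter question affirmatively and find the leading constant: $q(r,r-1)=(\ln r+O(\ln\ln r))/r$. The upper bound adapts a checksum construction for single-exclusion systems. The lower bound comes from a resampling argument, which shows that the empty bins for which that construction pays cannot be avoided. We also determine the order of $q(r,i)$ uniformly for $r-i\leq r^{1/4}$, determine it up to a factor $\ln i$ for $i\leq r^{1/4}$, and show that $\binom{r-1}{i-1}q(r,i)$ is bounded if and only if $i$ is bounded.
\end{abstract}

\section{Introduction}

The Tur\'an density $\pi(F)$ of an $r$-uniform hypergraph $F$ is the largest limiting edge density of $r$-uniform hypergraphs that contain no copy of $F$. Few such densities are known exactly. A more accessible question is how fast they approach $1$ along a natural family of growing uniformity. In terms of the missing edges, this is a covering problem.

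The family studied here is the following. For $2\leq i\leq r-1$, the hypergraph $B_i^{(r)}$ has vertex set $S\cup T$, where $S\cap T=\emptyset$, $|S|=i$ and $|T|=r-1$. Its edges are the $r$-sets that contain $S$ or contain $T$. The first member, $B_2^{(r)}$, is the complete hypergraph on $r+1$ vertices. The last, $B_{r-1}^{(r)}$, is symmetric in $S$ and $T$.

\begin{definition}
An \emph{$(n,r,i)$-two-sided (TS) system} is a collection of $r$-subsets of an $n$-set, called \emph{blocks}, with the following property. For all disjoint $S$ and $T$ with $|S|=i$ and $|T|=r-1$, some block inside $S\cup T$ contains $S$ or contains $T$. We write $q(r,i)$ for the limit, as $n\to\infty$, of the least number of blocks divided by $\binom nr$.
\end{definition}

TS systems are the complements of $B_i^{(r)}$-free hypergraphs, so the limit exists and equals $1-\pi(B_i^{(r)})$. Mubayi \cite[Problem~25]{MPS} asked for the growth rate of $q(r,i)$ as $r\to\infty$ with $i=i(r)$, and in particular whether
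\begin{equation}\label{eq:question}
q(r,r-1)=\Theta\left(\frac{\ln r}{r}\right).
\end{equation}

Balogh, Bohman, Bollob\'as and Zhao \cite{BBBZ} proved that for fixed $a,b\geq1$,
\begin{align*}
\Omega(r^{-a})&\leq q(r,a+1)\leq O(r^{-a}\ln r),\\
\Omega(r^{-b})&\leq q(r,r-b)\leq O(r^{-b}\ln r).
\end{align*}
Pikhurko \cite{Pik} removed the logarithm from the upper bound for $a=1$, disproving a conjecture of de~Caen. Recently, Li, Ma, Wang, Zhang and Zhu \cite{LMWZZ} removed it for every fixed $a$. At the other end they showed that the logarithm is necessary for every fixed $b\geq2$, by proving
\begin{equation}\label{eq:li}
q(r,r-b)\geq(1-o(1))\,\frac{(b-1)\ln r}{\binom{r-1}{b}}.
\end{equation}
The factor $b-1$ vanishes in the case \eqref{eq:question}, which they leave as the one remaining logarithmic gap at the two ends. They also ask what happens when $i$ grows with $r$, and where the logarithm first appears. For the related hypergraph with $|S|=r$, the deficit is known to be $(2+o(1))\ln r/r$ \cite{BFMP}.

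The case $b=1$ differs from the others in an essential way. For $b\geq2$, blocks containing $T$ are so rare that a union bound disposes of them. For $b=1$ the two sides are equally strong, and they could cooperate. To see how, let $N(S)$ be the set of points that extend $S$ to a block. We need $T$ to meet $N(S)$, or $S$ to meet $N(T)$. On the ground set $[0,1]$, the assignment $N(S)=[0,\min S]$ achieves this with average measure only $1/r$. It does not come from a sparse family of unordered blocks, and any proof of \eqref{eq:question} has to use that fact.

Our starting point is the work of Han, Siegel and Roth \cite{HSR} on single-exclusion systems, which arise in the erasure decoding of MDS codes. Their Construction~2, which builds on Frankl and R\"odl \cite{FR}, divides the ground set into bins and selects blocks by a checksum. A set with empty bins is compensated with extra admissible checksum values. We adapt this by letting whichever of $S$ and $T$ has more empty bins supply the block. We then prove a converse. In any system, the sets $N(S)$ obtained by resampling a few points of $S$ overlap so little that they behave like bins, and if they are too small, a random $T$ leaves one of them empty. This can be arranged on both sides at once. The outcome is that, for all large $r$,
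\begin{equation}\label{eq:main}
\frac{\ln r-8\ln\ln r}{r}\leq q(r,r-1)\leq\frac{\ln r+4}{r}.
\end{equation}
The lower bound in \eqref{eq:main} is our main contribution. We also obtain bounds for growing $i$ and growing $r-i$, mostly by making existing methods uniform in these parameters. They locate the transition asked about in \cite{LMWZZ}, although they do not give the order of $q(r,i)$ for every $i$.

Section~\ref{sec:upper} gives upper bounds by a probabilistic argument, an explicit construction and a recurrence. Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:problem} collects the consequences for Mubayi's problem, and Section~\ref{sec:end} lists what is left open.

\section{Upper Bounds on $q(r,i)$}\label{sec:upper}

We first fix notation. Put
\[
k=r-1,\qquad a=i-1,\qquad b=r-i,
\]
so that $a+b=k$, and let
\[
C=\binom ka=\binom kb,\qquad \mu(r,i)=C\,q(r,i).
\]
From now on all implied constants are absolute, and $r$ is assumed to exceed a sufficiently large absolute constant.

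It is convenient to replace sets by tuples with independent entries. Let $\Omega$ be a finite set. Random elements and tuples are uniform unless we say otherwise, and $P(\cdot)$ is the uniform measure on $\Omega$ or on a power of $\Omega$. A \emph{rule} is a function $g:\Omega^r\to\{0,1\}$ that is invariant under permutations of its arguments. Its mean is denoted by $\bar g$. A rule is \emph{valid} if for all $S\in\Omega^i$ and $T\in\Omega^k$, at least one of the following holds:
\begin{itemize}
\item[(A)] $g(S,T')=1$, where $T'$ consists of the entries of $T$ in some $b$ distinct positions;
\item[(B)] $g(T,s)=1$ for some entry $s$ of $S$.
\end{itemize}
For independent random $S$ and $T$, the union bound gives
\begin{equation}\label{eq:B}
\Pr[\text{(B)}]\leq i\bar g.
\end{equation}

\begin{lemma}\label{lem:rule}
The number $q(r,i)$ is the infimum of $\bar g$ over all valid rules on all finite sets $\Omega$.
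\end{lemma}

\begin{IEEEproof}
Given a valid rule, label the points of an $n$-set independently by random elements of $\Omega$. The $r$-sets on whose labels $g$ equals $1$ form a TS system of expected size $\bar g\binom nr$.

Conversely, take a TS system on an $n$-set $\Omega$. Let $g=1$ on the orderings of its blocks and on all tuples with a repeated entry. If $S$ has a repeated entry, then (A) holds. If $T$ has one, or shares an entry with $S$, then (B) holds. All other pairs are handled by the system. Thus $g$ is valid, and $\bar g$ exceeds the density of the system by at most $\binom r2/n$.
\end{IEEEproof}

\subsection{Probabilistic Bounds}

For $X$ a tuple over $\Z_l$, let $w(X)$ be the sum of its entries. The simplest use of this checksum is to accept one value and to include all degenerate tuples outright. This is the scheme of Kim and Roush \cite{KR} and of \cite[Construction~1]{HSR}; for fixed $b$, the resulting order is that obtained in \cite{BBBZ}.

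\begin{construction}\label{con:sum}
Let $\Omega=\Z_l$. Call $T\in\Omega^k$ \emph{deficient} if some residue is not the sum of the entries of $T$ in $b$ distinct positions. Set $g(X)=1$ if $w(X)=0$, or if deleting some entry of $X$ leaves a deficient tuple.
\end{construction}

This rule is valid: (B) holds when $T$ is deficient, and (A) holds otherwise.

\begin{theorem}\label{thm:upperb}
For $2\leq b\leq r^{1/4}$,
\[
\mu(r,r-b)\leq129\ln C\leq129\,b\ln r.
\]
\end{theorem}

\begin{IEEEproof}
Take $l=\lfloor C/(64\ln C)\rfloor$. Split a random $T$ into its first $k_1$ and its last $k_2$ entries, where $k_2=\lfloor k/(2b)\rfloor\geq k/(4b)$. Put $K=\binom{k_1}{b-1}$. A random $(b-1)$-set of positions avoids the last $k_2$ with probability at least $1/2$, so
\[
\frac{bC}{2k}\leq\frac12\binom k{b-1}\leq K\leq\binom k{b-1}\leq\frac{2bC}{k}.
\]
Hence $k_2K\geq C/8$, and $K/l=O(b^2\ln k/k)=o(1)$.

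Let $D$ be the set of sums of $b-1$ of the first $k_1$ entries. The sums over two different sets of positions agree with probability $1/l$. Therefore
\[
\E|D|\geq K-\binom K2\Big/l\geq 3K/4.
\]
Changing one entry changes $|D|$ by at most $\binom{k_1-1}{b-2}\leq Kb/k_1$. The bounded differences inequality \cite{McD} states that a function of $k_1$ independent variables, each of which affects it by at most $\Delta$, falls $x$ or more below its mean with probability at most $\exp(-2x^2/(k_1\Delta^2))$. Thus
\[
\Pr[\,|D|\leq K/2\,]\leq e^{-k_1/(8b^2)}\leq C^{-4}.
\]
If $|D|>K/2$, then for a given residue $y$, the probability that none of the last $k_2$ entries lies in $y-D$ is at most
\[
e^{-k_2K/(2l)}\leq e^{-C/(16l)}\leq C^{-4}.
\]
So $T$ is deficient with probability at most $(l+1)C^{-4}\leq C^{-3}$. Since $r\leq C$, we get $\bar g\leq1/l+rC^{-3}\leq129\ln C/C$.
\end{IEEEproof}

\subsection{Constructive Bounds}

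For $b=1$ we want the right constant, and including all degenerate tuples is too costly. We compensate for empty bins gradually, as in \cite{FR} and \cite[Construction~2]{HSR}.

\begin{construction}\label{con:bins}
Let $\Omega=\Z_l$ with $l\geq4$. For a tuple $X$, let $e(X)$ be the number of residues that do not occur in $X$. For $j\in\Z_l$, set $g_j(X)=1$ if and only if
\[
(w(X)+j)\bmod l\ \leq\ 3e(X),
\]
where the left side is taken in $\{0,\ldots,l-1\}$.
\end{construction}

\begin{proposition}\label{prop:bins}
For $i=r-1$, every $g_j$ is valid.
\end{proposition}

\begin{IEEEproof}
Let $S,T\in\Omega^k$. By symmetry we may assume $e(S)\geq e(T)$. Let $I$ be the set of residues that occur in both tuples, so that $|I|\geq l-2e(S)$.

Suppose that $I\neq\emptyset$. The numbers $(w(S)+t+j)\bmod l$, for $t\in I$, are distinct. The least of them is therefore at most $l-|I|\leq2e(S)$. For the corresponding $t$ we have $e(S,t)=e(S)$, and so $g_j(S,t)=1$.

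If $I=\emptyset$, then $e(S)\geq l/2$. Every entry $t$ of $T$ now satisfies $3e(S,t)\geq3l/2-3\geq l-1$, and again $g_j(S,t)=1$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper1}
We have $q(r,r-1)\leq(\ln r+4)/r$.
\end{theorem}

\begin{IEEEproof}
A tuple $X$ is accepted by at most $1+3e(X)$ of the $l$ rules, and $\E\,e(X)=l(1-1/l)^r$. Hence
\[
\min_j\bar g_j\leq\frac1l+3e^{-r/l}.
\]
For $l=\lfloor r/\ln r\rfloor$, the two terms are at most $(\ln r+1)/r$ and $3/r$.
\end{IEEEproof}

\subsection{Recurrent Bounds}

For small $i$ we use the recursion of Pikhurko \cite{Pik}, in the form given to it in \cite{LMWZZ}. What we add is control of the dependence on $i$.

Fix $i$, and let $s\geq i$. Following \cite{LMWZZ}, call a collection of $s$-sets \emph{shadow-complete} if, whenever $|U|=s+a$, $S\subseteq U$ and $|S|\leq i$, some block $X$ satisfies $S\subseteq X\subseteq U$. Let $\theta(s)$ be the least real number such that for every $n$, there is such a collection on an $n$-set with at most $\theta(s)\binom ns$ blocks. Then $\theta(s)\leq1$. Taking $U=S\cup T$ shows that $q(r,i)\leq\theta(r)$.

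\begin{lemma}\label{lem:rec}
Let $s=u+s'$, where $s'\geq i$ and $u\geq2ia^2$. For every integer $M\geq6i$,
\[
\theta(s)\leq M\binom ua^{-1}+e^{-M/24}\,\theta(s').
\]
\end{lemma}

\begin{IEEEproof}
Work on $\{1,\ldots,n\}$. In each of $M$ independent rounds, select every $(u-a)$-set independently with probability $1/\binom ua$. Let $\R$ consist of the sets selected at least once. Call a $u$-set $H$ \emph{bad} unless it has $i+1$ pairwise disjoint $a$-subsets $B$ with $H\setminus B\in\R$.

Any $i$ or fewer $a$-subsets of $H$ are avoided by at least half of all its $a$-subsets, because $ia^2/u\leq1/2$. So, until $i+1$ disjoint sets have been found, each round supplies a further one with conditional probability at least $1-e^{-1/2}>1/3$. By the Chernoff bound, $H$ is bad with probability at most
\[
\Pr[\mathrm{Bin}(M,1/3)\leq M/6]\leq e^{-M/24}.
\]

Take as blocks all $s$-sets whose $u-a$ smallest elements form a member of $\R$. In addition, for each bad $H$, take the sets $H\cup X'$, where $X'$ runs over a smallest shadow-complete collection of $s'$-sets on the points above $\max H$. Since $\sum_H\binom{n-\max H}{s'}=\binom ns$, the expected density obeys the stated bound.

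Given $U$ and $S$, let $H$ consist of the $u$ smallest elements of $U$. If $H$ is not bad, one of its $i+1$ disjoint sets $B$ misses $S$, and $U\setminus B$ is a suitable block. If $H$ is bad, some $X'$ satisfies $S\setminus H\subseteq X'\subseteq U\setminus H$, and $H\cup X'$ is a suitable block.
\end{IEEEproof}

\begin{theorem}\label{thm:upperi}
For $2\leq i\leq r^{1/4}$, we have $\mu(r,i)\leq1000\,i\ln i$.
\end{theorem}

\begin{IEEEproof}
Let $M=\lceil240\,i\ln i\rceil$ and $\Lambda(s)=\theta(s)\binom sa$. For $s\geq i^4$, Lemma~\ref{lem:rec} applies with $s'=\lfloor s/(2i)\rfloor$. Here $\binom ua/\binom sa\geq1-as'/s\geq1/2$, and
\[
\binom sa\Big/\binom{s'}a\leq(es/s')^a\leq(4ei)^a\leq i^{5a}.
\]
As $e^{-M/24}\leq i^{-10i}$, we obtain
\[
\Lambda(s)\leq2M+i^{-5i}\Lambda(s').
\]
For $i\leq s<i^4$ we have the trivial bound $\Lambda(s)\leq i^{4a}$. By induction, $\Lambda(s)\leq4M$ for all $s\geq i^4$. Finally, $\mu(r,i)\leq\Lambda(r)\leq4M$.
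\end{IEEEproof}

\section{Lower Bounds on $q(r,i)$}\label{sec:lower}

\subsection{The Case $i=r-1$}

Let $g$ be a rule. For $S\in\Omega^k$, define
\[
N(S)=\{t\in\Omega:g(S,t)=1\},\qquad d(S)=P(N(S)).
\]
We say that a tuple \emph{avoids} a subset of $\Omega$ if none of its entries lies in it. The rule is valid exactly when there are no $S,T\in\Omega^k$ such that $T$ avoids $N(S)$ and $S$ avoids $N(T)$. We shall find such a pair whenever $\bar g$ is small.

Set
\begin{gather*}
L=\ln k,\qquad c=L-8\ln L,\\
\lambda=\frac{c+1}{k}\leq\frac Lk,\qquad m=\lceil L^4\rceil,
\end{gather*}
and assume throughout this subsection that $\bar g\leq c/k$. Split each $k$-tuple into a \emph{head}, consisting of its first $m$ entries, and a \emph{tail}:
\[
S=(U,Y),\qquad T=(V,Z).
\]
Once the tails are fixed, whether $Z$ avoids $N(S)$ depends only on $U$, and whether $Y$ avoids $N(T)$ depends only on $V$. The plan is to find tails for which both conditions are met by many heads.

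Call $S$ \emph{light} if $d(S)\leq\lambda$. This does not depend on the order of the entries. Since $\E\,d(S)=\bar g$, Markov's inequality gives
\begin{equation}\label{eq:light}
\Pr[S\text{ is light}]\geq\frac1{c+1}\geq\frac1L.
\end{equation}
For $1\leq j\leq m$, let $S^{j,t}$ be $S$ with its $j$th entry replaced by $t$. Let $N_1(S)$ be the set of $t\in N(S)$ for which at least one of $S^{1,t},\ldots,S^{m,t}$ is light, and let $N_0(S)=N(S)\setminus N_1(S)$.

The next lemma is where we use that blocks are unordered. It says that resampling the head spreads $N_1(S)$ thinly over $\Omega$, and that $N_0(S)$ is negligible.

\begin{lemma}\label{lem:spread}
(i) For every tail $Y$ and every $t\in\Omega$,
\[
\Pr_U[\,t\in N_1(U,Y)\,]\leq m\lambda.
\]
(ii) For independent random $S$ and $t$,
\[
\Pr[\,S\text{ is light and }t\in N_0(S)\,]\leq\frac{\bar g}{m+1}.
\]
\end{lemma}

\begin{IEEEproof}
(i) Fix $j$ and all entries of $U$ except the $j$th, which we call $u_j$. This determines $S^{j,t}$, and $g(S,t)=g(S^{j,t},u_j)$ by symmetry. If $S^{j,t}$ is light, then $t\in N(S)$ has probability $d(S^{j,t})\leq\lambda$ over the choice of $u_j$. Summing over $j$ gives the claim.

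(ii) Let $X=(x_0,\ldots,x_k)$ be random, and let $X_{-j}$ be $X$ with $x_j$ deleted. For $0\leq j\leq m$, let $E_j$ be the event that $g(X)=1$ and that $X_{-j}$ is the only light tuple among $X_{-0},\ldots,X_{-m}$. These $m+1$ events are disjoint and equally likely, and each implies $g(X)=1$. Hence $\Pr[E_0]\leq\bar g/(m+1)$. With $S=X_{-0}$ and $t=x_0$, the tuple $X_{-j}$ is a reordering of $S^{j,t}$ for $1\leq j\leq m$. So $E_0$ is the event in the statement.
\end{IEEEproof}

Call $S$ \emph{good} if it is light and $P(N_0(S))\leq L^{-3/2}/k$. By Lemma~\ref{lem:spread}(ii) and Markov's inequality, $S$ is light but not good with probability at most $cL^{3/2}/m\leq L^{-3/2}$. Together with \eqref{eq:light}, this shows that $S$ is good with probability at least $1/(2L)$.

Call a tail $Y$ \emph{rich} if
\[
\Pr_U[\,(U,Y)\text{ is good}\,]\geq\frac1{4L},
\]
and let $\beta$ be the proportion of rich tails. Then $1/(2L)\leq\beta+1/(4L)$, so
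\begin{equation}\label{eq:beta}
\beta\geq\frac1{4L}.
\end{equation}
For tails $Y$ and $Z$, let $\U(Y,Z)$ be the set of heads $U$ such that $(U,Y)$ is good and $Z$ avoids $N(U,Y)$. These heads play the part of the empty bins in Construction~\ref{con:bins}.

\begin{lemma}\label{lem:empty}
For every rich tail $Y$,
\[
\Pr_Z\bigl[\,P(\U(Y,Z))<L^6/k\,\bigr]=O(L^{-3/2}).
\]
\end{lemma}

\begin{IEEEproof}
Let $\nu$ be the uniform distribution on the heads $U$ for which $S=(U,Y)$ is good. Since $Y$ is rich, $\nu\leq4LP$. For such an $S$, a random tail avoids $N(S)$ with probability
\[
p(S)=(1-d(S))^{k-m}\geq(1-\lambda)^k\geq e^{-c-2}.
\]
Define
\[
W(Z)=\E_{U\sim\nu}\,\frac{\mathbf 1\{Z\text{ avoids }N(S)\}}{p(S)}.
\]
Then $\E_ZW=1$, and
\begin{equation}\label{eq:W}
W(Z)\leq4Le^{c+2}\,P(\U(Y,Z)).
\end{equation}

To bound the second moment, draw $U$ and $U'$ independently from $\nu$, and put $S=(U,Y)$ and $S'=(U',Y)$. Write $d=d(S)$, $d'=d(S')$ and $x=P(N(S)\cap N(S'))$. Then
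\begin{align*}
\E_ZW^2&=\E\left(\frac{1-d-d'+x}{(1-d)(1-d')}\right)^{k-m}\\
&\leq\E\exp\left(\frac{kx}{(1-\lambda)^2}\right)
\leq e^{3k\lambda^2}\,\E\,e^{kx}.
\end{align*}
In the last step we used $x\leq\lambda$ and $(1-\lambda)^{-2}\leq1+3\lambda$.

Let $y=P(N_1(S)\cap N(S'))$. As $S$ is good, $x\leq y+L^{-3/2}/k$. By Lemma~\ref{lem:spread}(i), any given point lies in $N_1(S)$ with $\nu$-probability at most $4Lm\lambda$. Since $S'$ is light and independent of $S$, it follows that
\[
\E\,y\leq4Lm\lambda^2.
\]
Also $0\leq y\leq\lambda$, so convexity gives $e^{ky}\leq1+(y/\lambda)e^{k\lambda}$. Using $e^{k\lambda}=ekL^{-8}$, $m\leq2L^4$ and $\lambda\leq L/k$, we find
\[
\E\,e^{ky}\leq1+4Lm\lambda\,e^{k\lambda}\leq1+8eL^{-2}.
\]
Altogether,
\[
\E_ZW^2\leq e^{3L^2/k+L^{-3/2}}(1+8eL^{-2})=1+O(L^{-3/2}).
\]
By Chebyshev's inequality, $W\geq1/2$ except with probability $O(L^{-3/2})$. When $W\geq1/2$, \eqref{eq:W} yields
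\[
P(\U(Y,Z))\geq\frac{e^{-c-2}}{8L}=\frac{L^7}{8e^2k}\geq\frac{L^6}{k}.
\]
\end{IEEEproof}

\begin{theorem}\label{thm:lower1}
We have $q(r,r-1)\geq(\ln r-8\ln\ln r)/r$.
\end{theorem}

\begin{IEEEproof}
We show that no rule with $\bar g\leq c/k$ is valid.

Choose tails $Y$ and $Z$ independently at random. Both are rich with probability $\beta^2$. By Lemma~\ref{lem:empty}, the probability that both are rich and one of $\U(Y,Z)$, $\U(Z,Y)$ has measure below $L^6/k$ is $O(\beta L^{-3/2})$. By \eqref{eq:beta}, this is less than $\beta^2$. We can therefore fix $Y$ and $Z$ with
\[
P(\U(Y,Z))\geq L^6/k,\qquad P(\U(Z,Y))\geq L^6/k.
\]

Now choose $U\in\U(Y,Z)$ and $V\in\U(Z,Y)$ uniformly and independently, and let $S=(U,Y)$ and $T=(V,Z)$. Both tuples are light, $Z$ avoids $N(S)$, and $Y$ avoids $N(T)$. It remains to deal with the heads.

For fixed $U$, the proportion of all heads that have an entry in $N(S)$ is at most $m\lambda$. Hence $V$ has such an entry with probability at most
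\[
\frac{m\lambda}{L^6/k}\leq\frac2L.
\]
In the same way, $U$ has an entry in $N(T)$ with probability at most $2/L$. As $4/L<1$, some choice makes $T$ avoid $N(S)$ and $S$ avoid $N(T)$. Thus $g$ is not valid.

Lemma~\ref{lem:rule} now gives $q(r,r-1)\geq(\ln k-8\ln\ln k)/k$. The function $(\ln x-8\ln\ln x)/x$ is decreasing for large $x$, so we may replace $k$ by $r$.
\end{IEEEproof}

\subsection{Other Values of $i$}

We use three counting arguments, according to whether $b$ is small, $i$ is small, or neither is. The first is the argument behind \eqref{eq:li}, made uniform in $b$. It rests on an inequality of de~Caen \cite{dC}, whose short proof we include.

\begin{lemma}\label{lem:decaen}
Let $f:\Omega^b\to\{0,1\}$ be symmetric with mean $\alpha$, where $\alpha\binom{k-1}{b-1}\leq1/2$. Call a tuple \emph{free} if $f$ vanishes on its entries in every $b$ distinct positions. Then a random $k$-tuple is free with probability at least $e^{-2\alpha C}$.
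\end{lemma}

\begin{IEEEproof}
Let $p_j$ be the probability that a random $j$-tuple is free, and let $\delta_j=1-p_j/p_{j-1}$. Thus $p_{b-1}=1$ and $\delta_b=\alpha$.

Take a random $(j+1)$-tuple, where $b\leq j<k$. Let $J$ indicate that it is free, and let $I_v$ indicate that it is free after position $v$ is deleted. If $J=0$, then at most $b$ of the $I_v$ equal $1$. Hence, in all cases,
\[
\sum_{u\neq v}I_uI_v\leq(b-1)\sum_vI_v+(j+1-b)(j+1)J.
\]
Conditioning on the other $j-1$ entries and applying the Cauchy--Schwarz inequality gives $\E[I_uI_v]\geq p_j^2/p_{j-1}$. Taking expectations, we get
\[
jp_j^2/p_{j-1}\leq(b-1)p_j+(j+1-b)p_{j+1},
\]
that is, $\delta_{j+1}\leq j\delta_j/(j+1-b)$. By induction, $p_j>0$ and $\delta_j\leq\alpha\binom{j-1}{b-1}\leq1/2$ for $b\leq j\leq k$. The claim follows from $1-\delta_j\geq e^{-2\delta_j}$ and $\sum_{j=b}^k\binom{j-1}{b-1}=C$.
\end{IEEEproof}

\begin{theorem}\label{thm:lowerb}
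For $2\leq b\leq\sqrt r$,
\[
\mu(r,r-b)\geq\min\left\{\frac k{4b},\ \frac{b\ln r}{35}\right\}.
\]
\end{theorem}

\begin{IEEEproof}
Let $g$ be valid, put $z=C\bar g$, and suppose that $z\leq k/(4b)$. For at least half of all $S$, the function $g(S,\cdot)$ has mean at most $2\bar g$. Since $\binom{k-1}{b-1}=bC/k$, Lemma~\ref{lem:decaen} applies to each such function. So (A) fails with probability at least $e^{-4z}/2$, and \eqref{eq:B} gives $e^{-4z}/2\leq rz/C$. Therefore
\[
C/r\leq2ze^{4z}\leq e^{5z}.
\]
Finally, $\ln(C/r)\geq(b\ln r)/7$. For $b=2$ this is immediate, and for $3\leq b\leq\sqrt r$ it follows from $C\geq(k/b)^b$.
\end{IEEEproof}

\begin{theorem}\label{thm:loweri}
For $2\leq i\leq\sqrt r$, we have $\mu(r,i)\geq(i-1)/e$.
\end{theorem}

\begin{IEEEproof}
Let $g$ be valid, and take any tuple of length $r+a$. Let $\mathcal H$ be the family of $a$-sets of positions whose deletion leaves a tuple with $g=1$. Apply validity with $S$ given by an $i$-set $I$ of positions and $T$ given by the others. Then $I$ either misses a member of $\mathcal H$, in case (A), or contains one, in case (B).

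Suppose that $|\mathcal H|<a$. Choose one position from each member, and complete these to an $i$-set $I$ using positions that lie in no member. This is possible because $r+a-a(a-1)\geq i$. The set $I$ meets each member in at least one and fewer than $a$ positions, a contradiction.

So $|\mathcal H|\geq a$ always. Averaging over tuples gives $\bar g\binom{r+a}{a}\geq a$. Since $a(a+1)\leq r-a$,
\[
\frac1C\binom{r+a}{a}=\prod_{j=0}^{a-1}\left(1+\frac{a+1}{k-j}\right)\leq e,
\]
and the result follows.
\end{IEEEproof}

In the remaining range we reduce to the counting bound for superimposed codes \cite{KS}, allowing a small proportion of exceptions.

\begin{theorem}\label{thm:lowermid}
If $i>\sqrt r$ and $b>\sqrt r$, then $\mu(r,i)=\Omega(\ln r)$.
\end{theorem}

\begin{IEEEproof}
Let $g$ be valid. We may assume that $r^2\bar g\leq1/4$, since otherwise $C\bar g\geq\binom k3/(4r^2)=\Omega(r)$. Put
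\[
h=\min\{a,b\}+1>\sqrt r,\qquad v=\lceil r/h\rceil.
\]
Take independent random tuples $S'$ and $X$, where $X$ has length $r+v$. The length of $S'$ is specified below. We call certain $h$-sets $B$ of positions of $X$ \emph{tests}. Also, for each $v$-set $Q$ of positions and each position $x\notin Q$, we define a pair $(S,T)$, in which $T$ consists of the entries of $X$ outside $Q\cup\{x\}$.

If $a\leq b$, then $h=i\geq v$. Let $S'$ have length $i-v$. Call $B$ a test if $g=1$ on $S'$ together with the entries of $X$ outside $B$. Let $S$ be $S'$ together with the entries in $Q$.

If $b<a$, then $h=b+1$. Let $S'$ have length $i-1$. Call $B$ a test if $g=1$ on $S'$ together with the entries of $X$ in $B$. Let $S$ be $S'$ together with the entry in position $x$.

In both cases, (A) says that some test contains $x$ and misses $Q$. Call $Q$ \emph{decodable} if such a test exists for every $x\notin Q$. By \eqref{eq:B}, a fixed $Q$ fails to be decodable with probability at most $ri\bar g\leq1/4$. So with probability at least $1/2$, at least half of the sets $Q$ are decodable.

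A decodable $Q$ is the complement of the union of the tests that miss it. If there are $\tau$ tests, then at most $2^\tau$ sets are decodable. As $v\leq\sqrt r+1$,
\[
\E\,\tau\geq\frac12\left(\log_2\binom{r+v}{v}-1\right)\geq\frac v5\log_2r.
\]
On the other hand, $C=\binom k{h-1}$, and
\begin{align*}
\E\,\tau=\bar g\binom{r+v}{h}
&=C\bar g\cdot\frac{r+v}{h}\prod_{j=0}^{h-2}\left(1+\frac v{k-j}\right)\\
&\leq C\bar g\cdot2v\cdot e^4,
\end{align*}
because $k-j\geq r/2$ and $(h-1)v\leq2r$. Comparing the two estimates gives $C\bar g\geq(\log_2r)/(10e^4)$.
\end{IEEEproof}

\section{On Mubayi's Problem}\label{sec:problem}

Theorems~\ref{thm:upper1} and~\ref{thm:lower1} together prove \eqref{eq:main}, and so answer \eqref{eq:question}.

\begin{corollary}\label{cor:main}
As $r\to\infty$,
\[
\pi\bigl(B_{r-1}^{(r)}\bigr)=1-\frac{\ln r}{r}+O\left(\frac{\ln\ln r}{r}\right).
\]
\end{corollary}

In particular, Construction~\ref{con:bins} is asymptotically optimal. With the results of \cite{BBBZ}, \cite{Pik} and \cite{LMWZZ}, the order of $q(r,i)$ is now known whenever $i$ or $r-i$ is fixed. At the right end, Theorems~\ref{thm:upperb} and~\ref{thm:lowerb} extend this to a polynomial range.

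\begin{corollary}\label{cor:right}
Uniformly for $1\leq b\leq r^{1/4}$,
\[
q(r,r-b)=\Theta\left(\frac{b\ln r}{\binom{r-1}{b}}\right).
\]
\end{corollary}

We can also say where the logarithm appears.

\begin{corollary}\label{cor:threshold}
For all $2\leq i\leq r-1$,
\[
\mu(r,i)=\Omega\bigl(\min\{i,\ln r\}\bigr).
\]
Moreover, as $r\to\infty$ with $i=i(r)$, the quantity $\mu(r,i)$ is bounded if and only if $i$ is bounded. It is $o(\ln r)$ when $i=o(\ln r/\ln\ln r)$, and $\Omega(\ln r)$ when $i\geq\ln r$.
\end{corollary}

\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:loweri} for $i\leq\sqrt r$, Theorem~\ref{thm:lower1} for $b=1$, Theorem~\ref{thm:lowerb} for $2\leq b\leq\sqrt r$, and Theorem~\ref{thm:lowermid} otherwise. The remaining statements follow from this bound and Theorem~\ref{thm:upperi}.
\end{IEEEproof}

Table~\ref{tab} summarizes the estimates.

\begin{table}
\renewcommand{\arraystretch}{1.2}
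\caption{Bounds on $\mu(r,i)$, where $b=r-i$}
\label{tab}
\centering
\begin{tabular}{l|ll}\hline\hline
Range & Lower bound & Upper bound\\\hline
$b=1$ & $\ln r-O(\ln\ln r)$ & $\ln r+O(1)$\\
$1\leq b\leq r^{1/4}$ & $\Omega(b\ln r)$ & $O(b\ln r)$\\
$2\leq i\leq r^{1/4}$ & $\Omega(i)$ & $O(i\ln i)$\\
all $i\geq\ln r$ & $\Omega(\ln r)$ & not treated\\\hline\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}\label{sec4}\label{sec:end}

We have determined $q(r,r-1)$ asymptotically, but several parts of the wider problem remain open. We do not know whether the error term in Corollary~\ref{cor:main} can be reduced to $O(1/r)$. For fixed $b\geq2$, the leading constant is unknown; Lemma~\ref{lem:empty} uses the exact formula for the probability of avoiding a set of points, and we have no equally sharp substitute for sets of $b$-tuples. For slowly growing $i$, a factor $\ln i$ separates Theorems~\ref{thm:upperi} and~\ref{thm:loweri}. Finally, our methods do not give the order of $q(r,i)$ when $i$ and $r-i$ are both proportional to $r$.

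\begin{thebibliography}{99}

\bibitem{MPS}
D.~Mubayi, O.~Pikhurko, and B.~Sudakov, ``Hypergraph Tur\'an problem: Some open questions,'' AIM problem list, 2011.

\bibitem{BBBZ}
J.~Balogh, T.~Bohman, B.~Bollob\'as, and Y.~Zhao, ``Tur\'an densities of some hypergraphs related to $K_{k+1}^k$,'' \emph{SIAM J. Discrete Math.}, vol.~26, 2012.

\bibitem{Pik}
O.~Pikhurko, ``Constructions of Tur\'an systems that are tight up to a multiplicative constant,'' arXiv:2406.07443.

\bibitem{LMWZZ}
H.~Li, J.~Ma, T.~Wang, Y.~Zhang, and T.~Zhu, ``On a hypergraph Tur\'an problem of Balogh--Bohman--Bollob\'as--Zhao,'' arXiv:2606.12133, 2026.

\bibitem{BFMP}
T.~Bohman, A.~Frieze, D.~Mubayi, and O.~Pikhurko, ``Hypergraphs with independent neighborhoods,'' \emph{Combinatorica}, vol.~30, 2010.

\bibitem{HSR}
J.~Han, P.~H.~Siegel, and R.~M.~Roth, ``Single-exclusion number and the stopping redundancy of MDS codes,'' arXiv:0712.2857, 2007.

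\bibitem{FR}
P.~Frankl and V.~R\"odl, ``Lower bounds for Tur\'an's problem,'' \emph{Graphs Combin.}, vol.~1, 1985.

\bibitem{KR}
K.~H.~Kim and F.~W.~Roush, ``On a problem of Tur\'an,'' in \emph{Studies in Pure Mathematics}. Birkh\"auser, 1983.

\bibitem{McD}
C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.

\bibitem{dC}
D.~de~Caen, ``Extension of a theorem of Moon and Moser on complete subgraphs,'' \emph{Ars Combin.}, vol.~16, 1983.

\bibitem{KS}
W.~H.~Kautz and R.~C.~Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, 1964.

\end{thebibliography}

\end{document}
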